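# Gaps and Multiplicities in Length Spectra of Congruence Surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Geodesic length spectra are studied for arithmetic Fuchsian groups of congruence type over arbitrary totally real fields. Without any hypothesis on gaps, the number of distinct primitive lengths up to $l$ is shown to be $\kappa e^{l/2}+O(l^{\max(r,1)})$. Here $\kappa$ is explicit and $r$ is the number of ramified places of the quaternion algebra. The exponent $r$ is best possible: for an infinite family of compact surfaces there is a second main term $-b\,l^r$.

The exponential growth of the mean multiplicity is then sharpened to a statement about single lengths. On a compact congruence surface derived from a quaternion algebra, every sufficiently large primitive length $l$ has multiplicity at least $e^{(1/4-\varepsilon)l}$. The growth exponents of the multiplicities fill exactly the interval $[\frac14,\frac12]$.

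Finally, the primitive lengths of the regular octagon are determined completely. The gaps have density $\frac1{48}$, so the accepted constant $8\sqrt2$ in the mean multiplicity has to be multiplied by $\frac{48}{47}$.

## 1 Introduction

In semiclassical mechanics a chaotic system is represented by the lengths of its periodic orbits. Orbits of equal length interfere, so one needs to know both which lengths occur and how often each occurs. On a hyperbolic surface $\Gamma\backslash\mathcal H$ of finite area the prime geodesic theorem settles neither question. It only fixes the total number $\mathcal N_p(l)\sim e^l/l$ of primitive hyperbolic conjugacy classes of length at most $l$. We write $g_p(l)$ for the number of those with length exactly $l$. The numbers of distinct lengths and of distinct primitive lengths up to $l$ are $\hat{\mathcal N}(l)$ and $\hat{\mathcal N}_p(l)$.

Exponentially large multiplicities were found for the regular octagon by Aurich and Steiner [1]. Together with Bogomolny [2] they noticed that a few of the expected lengths are missing. Bolte [5] derived for general arithmetic groups the law
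$$\hat{\mathcal N}_p(l)\sim \kappa\,e^{l/2},\qquad \langle g_p(l)\rangle\sim\frac2\kappa\,\frac{e^{l/2}}{l},\tag{1.1}$$
under the hypothesis that such *gaps* are asymptotically negligible. Further examples are reviewed in [4].

The bound $\hat{\mathcal N}(l)\ll e^{l/2}$ is unconditional, and Luo and Sarnak proved a local form of it [14]. Marklof [15] disproved the rule used in [5] to pass between commensurable groups. He treated some non-compact congruence groups exactly, and conjectured for three-orbifolds that the gaps possess a density. Kontorovich and Zhang [12] showed that punctured Zariski dense covers of the modular surface have almost all locally admissible traces, with a small power saving. Averages of multiplicities for congruence groups over $\mathbb Q$ are studied in [9, 13], and exponential growth of the mean is also known for some non-arithmetic groups [3].

The present paper deals with all *congruence groups*. These include every quaternion group $\Gamma(A,\mathcal O)$ of [5], every maximal arithmetic group, and the octagon group. Four results are obtained.

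1. The law (1.1) holds unconditionally with a corrected constant, and the remainder in $\hat{\mathcal N}_p(l)$ is only a power of $l$ (Theorem 1).
2. That power cannot be lowered in general (Theorem 2).
3. Single multiplicities are exponentially large. On compact surfaces, however, the sharp lower exponent is $\frac14$ and not $\frac12$ (Theorem 3).
4. All gaps of the regular octagon are identified (Theorem 4).

The passage from local to global traces follows Eichler's embedding theory, including the selectivity obstruction of Chinburg and Friedman [8, 18]. That theory already leads one to expect the leading term. The lattice point estimate is an adelic version of a theorem of Skriganov [17]. What appears to be new is the remainder, the second main term, the range of exponents, and the description of the octagon. For non-congruence groups only upper bounds follow from these results.

Chapter 2 fixes the notation. Chapter 3 counts distinct lengths, chapter 4 treats single multiplicities, and chapter 5 is devoted to the octagon. A summary follows in chapter 6. The classical theorems that are used are stated as (A1)–(A7) in an appendix.

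## 2 Some General Remarks on Congruence Groups

Let $K\subset\mathbb R$ be a totally real field of degree $n$. It has discriminant $D$, ring of integers $\mathcal R$, norm $N$, and embeddings $\varphi_1=\mathrm{id},\varphi_2,\dots,\varphi_n$. Let $A$ be a quaternion algebra over $K$ that is split at $\varphi_1$ and ramified at the other real places. Its reduced trace and norm are $\operatorname{tr}$ and $\operatorname{nr}$, and a superscript $1$ denotes elements of norm one.

Let $V$ be the set of all ramified places, $V_f$ its finite part, and
$$r:=\#V .$$
This number is even, and it vanishes exactly in the non-compact case $A=M(2,\mathbb Q)$. Finite places outside $V$ are called *split primes*. A finite place $v$ has prime ideal $\mathfrak p_v$, of norm $q_v$, and valuation $v(\cdot)$. Absolute values are normalized so that the product formula holds. Finite adeles are written $\widehat K,\widehat A$, and so on. Implied constants may depend on $\Gamma$ and $\varepsilon$.

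An arithmetic Fuchsian group $\Gamma$ belonging to $A$ consists of classes $[x]\in A^\times/K^\times$ with $\operatorname{nr}x>0$ [7]. Put $\Gamma_1:=\{x\in A^1;\ [x]\in\Gamma\}$, and fix a maximal order $\mathcal O\supset\Gamma_1$. The group $\Gamma$ is a *congruence group* if $\Gamma_1$ contains all $x\in\mathcal O^1$ that are congruent to $1$ modulo some non-zero ideal of $\mathcal R$. This is assumed from now on.

The reduced norm maps $\Gamma$ onto a finite subgroup of $K^\times/K^{\times2}$. For each class in this subgroup choose $x_\nu\in\mathcal O$ with $[x_\nu]\in\Gamma$ whose norm $\nu$ lies in the class. For the trivial class take $x_1=1$. The letters $\nu,\mu$ always run over these finitely many norms. Set $\Gamma_\nu:=x_\nu\Gamma_1$. The group is *derived from* $A$ when only $\nu=1$ occurs.

Since $x^{-1}x'=1+\bar x(x'-x)/\nu$ for $x\in\Gamma_\nu$, there is an ideal $\mathfrak n\neq0$ such that
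$$x\in\Gamma_\nu,\quad x'\in\mathcal O,\quad \operatorname{nr}x'=\nu,\quad x'\equiv x\bmod\mathfrak n\quad\Longrightarrow\quad x'\in\Gamma_\nu.\tag{2.1}$$
We take $\mathfrak n$ divisible by all $\nu$ and by the primes in $V_f$. Its set of prime divisors is denoted by $S$. Define
$$\begin{aligned}
U_\nu&:=\{u\in\widehat{\mathcal O};\ \operatorname{nr}u=\nu,\ u\equiv x\bmod \mathfrak n\text{ for some }x\in\Gamma_\nu\},\\
T_\nu&:=\operatorname{tr}U_\nu\subset\widehat{\mathcal R},\\
\mathcal A_\nu&:=\{t\in\mathcal R\cap T_\nu;\ \varphi_j(t^2-4\nu)<0\text{ for }j\ge2\}.
\end{aligned}$$

A number $l>0$ is an *admissible length* if
$$2\cosh(l/2)=t/\sqrt\nu,\qquad t\in\mathcal A_\nu .\tag{2.2}$$
The pair $(\nu,t)$ is determined by $l$, because the $\nu$ lie in different square classes. Each hyperbolic element of $\Gamma$ has a unique representative of positive trace in some $\Gamma_\nu$. Hence every length is admissible. A representative $x$ is called primitive if $[x]$ is not a proper power in $\Gamma$.

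For $x\in\Gamma_\nu$ of trace $t$, the element $x^2/\nu\in\Gamma_1$ has trace $t^2/\nu-2\in\mathcal R$. By (A1), $\Gamma_\nu$ is dense in $U_\nu$. Therefore $e^l+e^{-l}\in\mathcal R$ for every admissible $l$. Thus $e^l$ is a unit of relative norm one in the quadratic extension
$$L:=K(e^l)=K\big(\sqrt{t^2-4\nu}\big).$$
No place of $V$ splits in $L$, so $L$ embeds into $A$.

Call $l$ *exceptional* if $L/K$ is unramified at all finite places outside $S$. There are only finitely many such fields. Each has exactly two real places, so its units of relative norm one have rank one. The exceptional lengths therefore lie in finitely many progressions $\{l_0,2l_0,3l_0,\dots\}$, and there are $O(l)$ of them up to $l$.

## 3 The Number of Distinct Lengths

### 3.1 Local Traces

At a split prime, $\mathcal O_v\cong M(2,\mathcal R_v)$. The *depth* $d_v(u)$ of a non-central $u\in\mathcal O_v$ is the largest $d$ with $u\in K_v+\mathfrak p_v^d\mathcal O_v$.

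**Lemma 1:** Let $v$ be a split prime, $u\in\mathcal O_v$, $m\ge0$ and $h\in\mathfrak p_v^{2m}$. Then there is $u'\equiv u\bmod\mathfrak p_v^m$ with $\operatorname{nr}u'=\operatorname{nr}u$, $\operatorname{tr}u'=\operatorname{tr}u+h$ and $d_v(u')\le m$.

**Proof:** Let $\pi$ be a uniformizer. Write $u=a+\pi^du_1$ with $a\in\mathcal R_v$, $u_1\in\mathcal O_v$ and $d\le m$ maximal. If $d<m$, then $u_1$ is non-scalar modulo $\pi$, hence $\mathcal O_v^\times$-conjugate to its companion matrix. If $d=m$, replace $u_1$ by its companion matrix. This changes neither the characteristic polynomial of $u$ nor its class modulo $\pi^m$.

In both cases we may assume that $u=\left(\begin{smallmatrix}a&\pi^d\\ c&e\end{smallmatrix}\right)$. Now add $h$ to $e$ and $ah\pi^{-d}$ to $c$. ∎

**Lemma 2:** Let $v\in V_f$, and let $B$ be compact and open in $\{u\in A_v;\ \operatorname{nr}u=\nu\}$. The indicator function of $\operatorname{tr}B$ is locally constant away from the points $2\tau$ with $\tau^2=\nu$. Near such a point it depends only on the square class of $t-2\tau$.

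**Proof:** The set $\operatorname{tr}B$ is compact, and the trace is a submersion at non-central points. This gives the first assertion.

If $u$ has norm $\nu$ and trace $t$, then $\operatorname{nr}(u-\tau)=\tau(2\tau-t)$. Since $A_v$ is a division algebra, $u$ is close to $\tau$ whenever $t$ is close to $2\tau$. Then $u\in B$ exactly if $\tau\in B$. For $t\ne2\tau$ such a $u$ exists exactly if $t^2-4\nu$ is a non-square. Near $2\tau$ this number has the square class of $\tau(t-2\tau)$. ∎

The set $U_\nu$ is a finite union of product sets. By inclusion and exclusion, the indicator function of $T_\nu$ is a finite integral combination of products of local functions. By Lemma 1 the factors are locally constant at split primes, and equal to the indicator of $\mathcal R_v$ outside $S$. At $V_f$ they behave as in Lemma 2.

Normalize $\operatorname{vol}\widehat{\mathcal R}=1$. Then $\operatorname{vol}T_\nu$ is positive, since $T_\nu$ has interior points. It is rational, since the local integrals reduce to geometric series.

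### 3.2 From Local Traces to Closed Geodesics

Fix an admissible length with data $\nu,t,L$. Let $\chi$ be the quadratic idele class character of $L/K$. Choose $x_0\in A$ of trace $t$ and norm $\nu$, and identify $L$ with $K(x_0)$.

**Lemma 3:** Let $u=g^{-1}x_0g$ with $g\in\widehat A^\times$ and $\chi(\operatorname{nr}g)=1$. For every ideal $\mathfrak m\ne0$ there is $\omega\in\widehat{\mathcal O}^1$ with $\omega\equiv1\bmod\mathfrak m$ and $\omega u\omega^{-1}\in A$.

**Proof:** View $\operatorname{nr}g$ as an idele with components $1$ at infinity. By class field theory it equals $c\,N_{L/K}(z)$, where $c\in K^\times$ and $z$ is an idele of $L$. Since $L$ is complex over $\varphi_2,\dots,\varphi_n$, the number $c$ is positive at these places. Hence $c\in\operatorname{nr}A^\times$ by (A1).

Strong approximation now gives $g=z_fa\omega$, where $z_f$ is the finite part of $z$, $a\in A^\times$, and $\omega$ is as required. As $z_f$ commutes with $x_0$, one has $\omega u\omega^{-1}=a^{-1}x_0a$. ∎

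**Proposition 1:** Let $l$ be admissible and not exceptional, and let $u\in U_\nu$ have trace $t$. Let $\mathfrak m\subset\mathfrak n$ have all its prime divisors in $S$. Then there is $x\in\Gamma_\nu$ of trace $t$ with $x\equiv u\bmod\mathfrak m$ and $d_v(x)\le v(\mathfrak m)$ at all split primes.

**Proof:** By Lemma 1 we may assume that $d_v(u_v)\le v(\mathfrak m)$. At almost all $v\notin S$ the element $x_0$ is integral of depth zero, and there we take $u_v=x_0$. At the remaining primes $u_v$ is conjugate to $x_0$. Thus $u=g^{-1}x_0g$ with $g\in\widehat A^\times$.

Some prime $w\notin S$ ramifies in $L$, so $\chi$ is non-trivial on $\mathcal R_w^\times$. Multiplying $g_w$ on the right by a suitable element of $\mathcal O_w^\times$ gives $\chi(\operatorname{nr}g)=1$. This preserves the depths of $u$ and its class modulo $\mathfrak m$. Now apply Lemma 3 and (2.1). ∎

### 3.3 Repetitions of Shorter Geodesics

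About $e^{l/4}$ lengths up to $l$ are multiples of shorter ones. A remainder of polynomial size therefore requires that nearly all of them be primitive lengths as well. The control of depths serves this purpose.

**Lemma 4:** Let $x\in\Gamma_\nu$ have sufficiently large trace $t$, and let $d_v(x)=0$ for all $v\notin S$. If $x$ is not primitive, then $\nu=1$, and there is $y\in\Gamma_\mu$ of trace $s>0$ such that
$$x=y^2/\mu,\qquad t+2=s^2/\mu,\qquad y=\mu(x+1)/s.\tag{3.1}$$
Moreover, $v(s/\mu)\le d_v(x)$ at every split prime.

**Proof:** Write $x=cy^j$ with $j$ prime, $c\in K^\times$, and $y\in\Gamma_\mu$ of trace $s>0$. From $c^2\mu^j=\nu$ it follows that $c$ is an $S$-unit. If $\lambda>\lambda'$ are the eigenvalues of $y$, then
$$y^j=P_jy-\mu P_{j-1},\qquad P_j=\frac{\lambda^j-\lambda'^j}{\lambda-\lambda'}=\prod_{i=1}^{j-1}\Big(s-2\sqrt\mu\cos\frac{\pi i}{j}\Big)\in\mathcal R .$$
Hence
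$$v(cP_j)\le d_v(x)\quad\text{at all split primes},\tag{3.2}$$
and so $P_j$ is an $S$-unit.

The number $\beta=\lambda/\lambda'>1$ is a unit of degree at most $2n$. For large $j$, (A4) provides a prime of $L$ that divides $\beta^j-1$ but not $\beta-1$. This prime divides $P_j$, so it lies over some $v\in S$. Since $\beta$ has order $j$ modulo it, $j<q_v^2$. Thus $j$ is bounded.

If $j$ is odd, two factors in the product for $P_j$ are $S$-units of a fixed number field with a fixed non-zero difference. By (A5) this leaves finitely many $s$, hence finitely many $t$.

For large $t$ therefore $j=2$. Then $\nu$ is a square, so $\nu=1$, and $c=1/\mu$ because $t>0$. The assertions follow from $y^2=sy-\mu$ and (3.2). ∎

Let $E$ be the group of positive elements of $K$ that are units at all split primes. By Dirichlet's theorem, $\eta\mapsto(-\log|\eta|_v)_{v\in V}$ maps $E$ isomorphically onto a lattice in $\mathbb R^r$. Denote its covolume by $\mathrm{Reg}$. The coordinates add up to $\log\eta$. For $r\ge2$ and fixed $c>0$, counting lattice points in a simplex gives
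$$\#\{\eta\in E;\ \eta\le e^h,\ |\eta|_v\le c\text{ for }v\in V\}=\frac{h^r}{r!\,\mathrm{Reg}}+O(h^{r-1}).\tag{3.3}$$
For $r=0$ the group $E$ is trivial.

**Proposition 2:** All but $O(l^{\max(r,1)})$ admissible lengths up to $l$ are primitive lengths.

**Proof:** Discard the exceptional lengths and apply Proposition 1 with $\mathfrak m=\mathfrak n$. Suppose the resulting $x$ is not primitive and has large trace. Then its length is determined by the pair $(\mu,s)$ of Lemma 4.

At split primes $0\le v(s)\le v(\mu\mathfrak n)$, so $s$ lies in one of finitely many cosets of $E$. It is bounded at all places of $V$, and $s\ll e^{l/4}$. By (3.3) there are $O(l^r)$ possibilities. ∎

### 3.4 A Lattice Point Problem

Give the adele ring $\mathbb A$ of $K$ the measure for which $\mathbb A/K$ has volume one. This is $D^{-1/2}$ times the product of Lebesgue measure and $\operatorname{vol}$. At finite places, "smooth" means locally constant.

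Consider compactly supported functions $F=\prod_vF_v$ on $\mathbb A$, with $F_v$ the indicator of $\mathcal R_v$ for almost all $v$. We say that $F$ has *order* $m$ if its factors are smooth except at $m$ places, where $F_v=\phi_v\theta_v$. Here $\phi_v$ is smooth, compactly supported and constant near $0$, and $\theta_v$ is invariant under multiplication by $K_v^{\times2}$.

**Lemma 5:** Let $F$ have order $m$. Uniformly for $a\in\mathbb A$ and ideles $y$ with $|y|\ge1$,
$$\sum_{t\in K}F\big(y^{-1}(t-a)\big)-|y|\int F\ \ll\ \begin{cases}|y|^{-1},&m=0,\\ (1+\log|y|)^{m-1},&m\ge1.\end{cases}$$

**Proof:** The idele classes of norm one form a compact group. After rescaling $t$ by an element of $K^\times$, we may thus assume that $y$ is an idele from a fixed compact set, multiplied by $|y|^{1/n}$ at each real place. In particular the sum is $O(1)$ whenever $|y|\asymp1$.

Let $m=0$. By Poisson summation the difference is at most $|y|\sum_{\xi\ne0}|\hat F(y\xi)|$. Only those $\xi$ in a fixed fractional ideal contribute, and $\hat F$ decays rapidly. This gives the bound.

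Let $m\ge1$, and let $v$ be one of the $m$ places. Choose $\varpi\in K_v^{\times2}$ with $|\varpi|<1$. The function $\phi_v(s)-\phi_v(s/\varpi)$ vanishes near $0$. Hence $G(s):=F(s)-F(s/\varpi)$ has order $m-1$.

Take the least $J$ with $|y\varpi^J|<1$. Then $J\ll1+\log|y|$, and
$$F(s/y)=\sum_{j<J}G\big(s/(y\varpi^j)\big)+F\big(s/(y\varpi^J)\big).$$
The last term contributes $O(1)$ to both the sum and the integral. Apply the induction hypothesis to the other terms. For $m=1$ their errors form a geometric series. For $m\geq2$ each error is $O((1+\log|y|)^{m-2})$. ∎

The indicator of a bounded real interval is a sum of two translates of functions $\phi\theta$. Together with section 3.1 this shows that the conditions $t\in\mathcal A_\nu$, $0<t\le Y$ are described by finitely many translates of functions of order at most $r+1$, dilated by $Y$ at $\varphi_1$. Therefore
$$\#\{t\in\mathcal A_\nu;\ 0<t\le Y\}=\rho_\nu Y+O((\log Y)^r),\qquad \rho_\nu=\frac{4^{n-1}}{\sqrt D}\sqrt{\frac{N\nu}{\nu}}\operatorname{vol}T_\nu .\tag{3.4}$$

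With a smooth weight at $\varphi_1$ the order is at most $r$. For $r\ge2$, real $X$ and $Z\ge1$ one thus obtains
$$\sum_{t\in\mathcal A_\nu}\psi\Big(\frac{t-X}Z\Big)=\rho_\nu Z\int\psi+O\big((1+\log Z)^{r-1}\big).\tag{3.5}$$
The proof of Lemma 5 shows that this is uniform for $\psi$ in bounded subsets of $C_c^\infty(\mathbb R)$.

### 3.5 The Asymptotic Law

**Theorem 1:** For every congruence group $\Gamma$, both $\hat{\mathcal N}(l)$ and $\hat{\mathcal N}_p(l)$ equal
$$\kappa\,e^{l/2}+O\big(l^{\max(r,1)}\big),\qquad \kappa=\frac{4^{n-1}}{\sqrt D}\sum_\nu\sqrt{N\nu}\,\operatorname{vol}T_\nu>0 .$$

**Proof:** By (2.2) and (3.4) there are $\kappa e^{l/2}+O(l^r)$ admissible lengths up to $l$. Every length is admissible, and Proposition 2 gives the lower bound. ∎

Let $\langle g_p(l)\rangle$ be the average multiplicity of the primitive lengths in $(l,l+h]$, where $h\to0$ and $h\ge le^{-l/4}$. By (A7) this interval contains $\sim he^l/l$ primitive classes. By Theorem 1 it contains $\sim\frac12\kappa he^{l/2}$ distinct primitive lengths.

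**Corollary:** For every congruence group, $\langle g_p(l)\rangle\sim\dfrac2\kappa\,\dfrac{e^{l/2}}l$.

As an example take $\Gamma=\mathcal O^1/\pm1$. Then $\mathfrak n$ may be taken as the product of the ramified primes. The only condition on $t\in T_1$ is that $t^2-4$ is not a non-zero square at any $v\in V_f$. The excluded values are $a+a^{-1}$ with $a\in\mathcal R_v^\times$, $a\neq\pm1$. This parametrization is two-to-one, with Jacobian $|a^2-1|_v$. Hence
$$\kappa=\frac{4^{n-1}}{\sqrt D}\prod_{v\in V_f}\Big(1-\frac12\int_{\mathcal R_v^\times}|a^2-1|_v\,da\Big).\tag{3.6}$$
For odd $q=q_v$ the local factor is $(q^2+4q+1)/(2q^2+2q)$.

The hypothesis of [5] predicts (3.6) without the product. For maximal orders it is therefore true exactly when $V_f$ is empty. It holds for the modular group, and it fails whenever $n$ is even.

### 3.6 A Second Main Term

**Theorem 2:** Let $\Gamma=\mathcal O^1/\pm1$ be cocompact, and suppose that $-1$ is a non-square in $K_v$ for all $v\in V_f$. Put $b:=(4^r\,r!\,\mathrm{Reg})^{-1}$. Then
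$$\hat{\mathcal N}(l)-\hat{\mathcal N}_p(l)=b\,l^r+O(l^{r-1}),\tag{3.7}$$
$$\int_\Lambda^{\Lambda+1}\big|\hat{\mathcal N}_p(l)-\kappa e^{l/2}+b\,l^r\big|^2\,dl\ \ll\ \Lambda^{2r-1}.\tag{3.8}$$
In particular, the remainder for $\hat{\mathcal N}_p$ in Theorem 1 is not $o(l^r)$.

**Proof:** Let $l'$ be a large non-exceptional length that is not a primitive length. By Proposition 1 and Lemma 4, the number $s=2\cosh(l'/4)$ lies in $E$. It satisfies $|s|_v\le2$ for $v\in V$.

Conversely, let $s\in E$ satisfy $s>2$ and $|s|_v\le c$ for $v\in V$, where $c$ is small. Then $s^2-4$ is a non-square throughout $V$. Hence $t=s^2-2$ is admissible, because $t^2-4=s^2(s^2-4)$. It occurs as a trace unless it is exceptional.

Every $x\in\mathcal O^1$ of this trace is the square of $y=(x+1)/s$. The element $y$ has norm one, so it is integral at $V_f$. It is integral at the split primes because $s$ is a unit there. Thus the length is not a primitive length. Both families of numbers $s$ are counted by (3.3) with $h=l/4+O(1)$, and (3.7) follows.

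Now put $M(X):=\#\{t\in\mathcal A_1;\ 0<t\le X\}$. Then $\hat{\mathcal N}(l)=M(2\cosh\frac l2)+O(l)$. For (3.8) it suffices to show that
$$\int_Y^{2Y}|M(X)-\kappa X|^2dX\ll Y(\log Y)^{2r-1}.\tag{3.9}$$

Choose a smooth $W$ with $W(s)=1$ for $s\le-\frac12$ and $W(s)+W(-s)=1$. The function $\psi(s):=W(2s)-W(s)$ is odd and supported in $[-\frac12,\frac12]$. Put $Z_j=2^{-j}Y$, choose $J$ with $1\le Z_J<2$, and abbreviate $B=(\log Y)^{r-1}$. A bounded interval contains $O(1)$ elements of $\mathcal A_1$. Telescoping therefore gives, for $Y\le X\le2Y$,
$$M(X)=\sum_{0<t\in\mathcal A_1}W\Big(\frac{t-X}Y\Big)+\sum_{j<J}Q_j(X)+O(1),\qquad Q_j(X):=\sum_{t\in\mathcal A_1}\psi\Big(\frac{t-X}{Z_j}\Big).$$
The set $\mathcal A_1$ is symmetric about $0$. Applying (3.5) to the weight $s\mapsto W(|s|-X/Y)$, centred at $0$, shows that the first sum is $\kappa X+O(B)$.

Next apply (3.5) to $\psi$, to $\psi'$, and to the compactly supported primitive of $\psi$. It follows that $Q_j\ll B$, that $Q_j'\ll B/Z_j$, and that $Q_j$ has a primitive of size $O(BZ_j)$. An integration by parts yields
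$$\int_Y^{2Y}Q_iQ_j\,dX\ll2^{i-j}YB^2\qquad(i\le j).$$
Summing over $i\le j<J$ proves (3.9). ∎

Theorem 2 applies over every field $K$ and for every even $r\ge\max(2,n-1)$: one takes for $V_f$ primes that are inert in $K(\sqrt{-1})$.

## 4 Multiplicities of Single Lengths

For an admissible $l$, the number $4\sinh^2(l/2)=(t^2-4\nu)/\nu$ lies in $\mathcal R$. Remove the primes of $V_f$ from the ideal it generates, and let $\Delta(l)$ be the norm of what remains. By the product formula,
$$\Delta(l)\asymp t^2\prod_{v\in V}|t^2-4\nu|_v\ll e^l.\tag{4.1}$$

### 4.1 Class Numbers

Let $x\in\Gamma_\nu$ be hyperbolic of length $l$, and put $\mathfrak o:=K(x)\cap\mathcal O$. Let $\delta(x)$ be the norm of the discriminant of $\mathfrak o$ over $\mathcal R$. At a split prime this discriminant has valuation $v(t^2-4\nu)-2d_v(x)$. At $V_f$ the order is maximal, so the valuation is bounded. Thus
$$\delta(x)\asymp\Delta(l)\prod_{v\text{ split}}q_v^{-2d_v(x)}.\tag{4.2}$$
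The group $\mathfrak o^\times$ contains $\mathcal R^\times$ and $x^2/\nu$. Its regulator is therefore $O(l)$. By (A3) the class number of $\mathfrak o$ is
$$h(\mathfrak o)=\delta(x)^{1/2}e^{o(l)}.\tag{4.3}$$

**Lemma 6:** One has $g_p(l)\le\Delta(l)^{1/2}e^{o(l)}$. If $x$ is primitive of length $l$, then $g_p(l)\ge\delta(x)^{1/2}e^{o(l)}$.

**Proof:** The group $\Gamma_1/\pm1$ has finite index both in $\Gamma$ and in $\mathcal O^\times/\mathcal R^\times$. Up to bounded factors, conjugacy classes may therefore be counted with respect to $\mathcal O^\times$.

By the divisor bound, $e^{o(l)}$ orders contain $\mathcal R[x]$. The upper bound follows from (A2), (4.2) and (4.3).

For the lower bound put $L=K(x)$ and $\Omega:=\{\omega\in\widehat{\mathcal O}^\times;\ \omega\equiv1\bmod\mathfrak n\}$. Consider those $z\in\widehat L^\times$ whose norm lies in $\operatorname{nr}A^\times\cdot\operatorname{nr}\Omega$. They form a subgroup whose index is bounded by a ray class number of $K$. By strong approximation each of them can be written $z=a\omega$ with $a\in A^\times$ and $\omega\in\Omega$.

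On $L$, the map $y\mapsto a^{-1}ya$ agrees with $y\mapsto\omega y\omega^{-1}$. By (2.1) it preserves membership in each $\Gamma_\mu$, in both directions. Hence $a^{-1}xa$ is again a primitive element of $\Gamma_\nu$.

Suppose that $z=a\omega$ and $z'=a'\omega'$ give $\mathcal O^\times$-conjugate elements. Then $a'\in L^\times a\,\mathcal O^\times$, and so $z'\in L^\times z\,\widehat{\mathfrak o}^\times$. Thus $z$ and $z'$ define the same ideal class of $\mathfrak o$. This gives $\gg h(\mathfrak o)$ conjugacy classes. ∎

### 4.2 Primitive Elements of Large Discriminant

**Lemma 7:** Let $l$ be a large primitive length.

(a) If $l$ is not exceptional, some primitive element of length $l$ has $\delta\gg\Delta(l)$.

(b) If $l$ is exceptional and $\nu=1$, some primitive element of length $l$ has $\delta\gg e^{(1/2-\varepsilon)l}$.

**Proof:** Let $x\in\Gamma_\nu$ be primitive of length $l$.

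(a) Apply Proposition 1 with $u=x$ and $\mathfrak m=\mathfrak n$. If the resulting element is primitive, (4.2) finishes the proof. Otherwise Lemma 4 gives $\nu=1$ and $t+2=s^2/\mu$, with $v(s/\mu)\le v(\mathfrak n)$ at all split primes.

Apply Proposition 1 to $u=x$ once more, now with
$$v(\mathfrak m)=v(\mathfrak n)+\max(0,v(s/\mu)).$$
The new element $x'$ has depths at most $2v(\mathfrak n)$. It remains to show that it is primitive.

If it were not, then $y'=\mu(x'+1)/s$ would lie in $\Gamma_\mu$, since $(\mu,s)$ is determined by $t$. The element $y=\mu(x+1)/s$ has norm $\mu$, and $y-y'\in\mathfrak n\mathcal O$. By (2.1) it would lie in $\Gamma_\mu$ too. Then $x=y^2/\mu$ would not be primitive.

(b) For each $v\notin S$ with $d_v(x)>0$, choose $g_v$ such that $g_v^{-1}xg_v$ is integral of depth zero. Put $g_v=1$ at all other primes. If $\chi(\operatorname{nr}g)=-1$, choose a prime $w$ with $\chi(\operatorname{nr}g_w)=-1$ and reset $g_w=1$. Lemma 3, with $x_0=x$ and $\mathfrak m=\mathfrak n$, then gives
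$$x'=\omega g^{-1}xg\,\omega^{-1}\in\Gamma_1.$$

Suppose that $[x']$ is a proper power of $[y']$, where $y'=\alpha+\beta x'\in\Gamma_\mu$ and $\alpha,\beta\in K$. Put $y=\alpha+\beta x$. Where $g_v=1$ one has $y=\omega_v^{-1}y'\omega_v$. At the other primes $d_v(x')=0$, so $\alpha$ and $\beta$ are integral. Hence $y\in\Gamma_\mu$ by (2.1), which contradicts the primitivity of $x$. So $x'$ is primitive.

Since $l$ is exceptional, $L$ belongs to a finite list of fields. Apply (A6) in $L$ to the unit $e^l$, whose height is $e^l$. Take the targets $\infty$ and $0$ at the two real places. Take the target $1$ at the complex places and at the places over $S$. The two real places contribute $e^{-2l}$, so the remaining factors have product $\gg e^{-\varepsilon l}$.

As $t^2-4=e^{-l}(e^l-1)^2$, the part of $t^2-4$ prime to $S$ has norm $\gg t^{2-\varepsilon}$. Its $w$-part has norm $\ll t$, because $N(t\pm2)\ll t$ and every common divisor of $t-2$ and $t+2$ divides $4$. Therefore $\delta(x')\gg t^{1-\varepsilon}$. ∎

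### 4.3 The Range of Exponents

**Theorem 3:** Let $\Gamma$ be a congruence group.

(i) As $l\to\infty$ through the non-exceptional primitive lengths, $g_p(l)=\Delta(l)^{1/2}e^{o(l)}$.

(ii) For these lengths $g_p(l)\gg e^{(1/4-\varepsilon)l}$. If $\Gamma$ is derived from $A$, this bound holds for *every* primitive length.

(iii) If $\Gamma$ is cocompact, the limit points of $l^{-1}\log g_p(l)$ along the lengths in (ii) form exactly the interval $[\frac14,\frac12]$.

**Proof:** Part (i) follows from Lemmas 6 and 7(a).

For (ii) apply (A6) in $K$ to $t$, whose height is $\asymp t$. Take the target $\infty$ at $\varphi_1$. At each $v\in V$ with $\sqrt\nu\in K_v$, take the nearer of $\pm2\sqrt\nu$; there are finitely many choices of signs. At the other places of $V$ one has $|t^2-4\nu|_v\gg1$. This gives
$$t^{-1}\prod_{v\in V}|t^2-4\nu|_v\gg t^{-2-\varepsilon}.$$
Hence $\Delta(l)\gg t^{1-\varepsilon}$ by (4.1). Since $t\asymp e^{l/2}$, part (i) gives the bound. For derived groups the exceptional lengths are covered by Lemmas 6 and 7(b).

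By (ii), Lemma 6 and (4.1), all limit points lie in $[\frac14,\frac12]$. It remains to realize $(1+\theta)/4$ for each $0<\theta<1$.

Let $\eta$ run through the powers of an element of $E$ whose absolute values on $V$ are all less than one. Put $Z=\eta^{2\theta/(1-\theta)}$, and fix a large odd integer $m$. Consider the $u\in\mathcal R$ with

- $Z<u\le2Z$, and $-2<\varphi_j(u)<-1$ for $j\ge2$;
- $v(u)=m$ for $v\in V_f$;
- $v(u)\ge2v(\mathfrak n)$ at split primes.

By Lemma 5 there are $\gg Z$ of them.

Each $t=2+\eta^2u$ lies in $\mathcal A_1$. The real conditions are clear, and at split primes Lemma 1 applies to the identity. At $v\in V_f$ the number $t^2-4$ has odd valuation. Hence $A_v^1$ contains an element $x$ of trace $t$. It is congruent to $1$ modulo $\mathfrak n$ because $\operatorname{nr}(x-1)=2-t$.

Now $Z\asymp t^\theta$ exceeds every power of $\log t$. By Proposition 2, most of these $t$ give non-exceptional primitive lengths. For them (4.1) yields $\Delta(l)\asymp t^2\eta^{-2}\asymp t^{1+\theta}$, and (i) completes the proof. ∎

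The implied constant in (ii) is ineffective. For non-compact surfaces $\Delta(l)\asymp e^l$, so all non-exceptional lengths have the exponent $\frac12$.

## 5 The Regular Octagon

Let $K=\mathbb Q(\sqrt2)$ and $\mathfrak p=(\sqrt2)$, and let $A$ be ramified at $\varphi_2$ and $\mathfrak p$. Two known facts about the group $\Gamma_{reg}$ of the regular octagon, or Bolza surface, will be used.

- It has index $24$ in $\mathcal O^1/\pm1$ for a maximal order $\mathcal O$ of $A$ [11].
- Its traces are of the form $2(m+k\sqrt2)$ with $m$ odd [1, 2]. Equivalently, they are congruent to $2$ modulo $\mathfrak p^3$.

Let $\mathfrak P$ be the maximal ideal of $\mathcal O_{\mathfrak p}$. For $x\in\mathcal O^1$ one has $\operatorname{nr}(x-1)=2-\operatorname{tr}x$. The trace condition therefore means that $x\equiv1\bmod\mathfrak P^3$. By (A1) this defines a subgroup of index
$$\#(\mathcal O_{\mathfrak p}/\mathfrak P^3)^\times\big/\,\#(\mathcal R/\mathfrak p^2)^\times=48/2=24,$$
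and the subgroup contains $-1$. Hence
$$\Gamma_{reg}=\{x\in\mathcal O^1;\ \operatorname{tr}x\equiv2\bmod\mathfrak p^3\}/\pm1 .\tag{5.1}$$

For $k\ge1$ let $c_k=m+k\sqrt2$, where $m$ is the odd integer with $|m-k\sqrt2|<1$. The candidate lengths of [1, 2] are $l_k=2\operatorname{arcosh}c_k$.

**Theorem 4:** The number $l_k$ is a length of the regular octagon if and only if $c_k^2-1$ is not a square in $\mathbb Q_2(\sqrt2)$. It is a primitive length if and only if, in addition, $c_k\ne2(1+\sqrt2)^{2i}-1$ for all $i\ge1$. Moreover,
$$\hat{\mathcal N}_p(l)=\frac{47}{48}\cdot\frac{e^{l/2}}{4\sqrt2}+O(l^2),\qquad \langle g_p(l)\rangle\sim\frac{48}{47}\cdot8\sqrt2\;\frac{e^{l/2}}l .$$

**Proof:** The first condition is necessary because $A_{\mathfrak p}$ is a division algebra. Assume that it holds, and repeat the proof of Proposition 1 for the group $\mathcal O^1$. The sign $\chi(\operatorname{nr}g)$ can now be corrected at $\mathfrak p$. Indeed, $\chi$ is non-trivial on $K_{\mathfrak p}^\times=\operatorname{nr}A_{\mathfrak p}^\times$, and $A_{\mathfrak p}^\times$ normalizes $\mathcal O_{\mathfrak p}$. So without exception there is $x\in\mathcal O^1$ of trace $2c_k$ with all depths zero. By (5.1) it lies in $\Gamma_{reg}$.

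Suppose that $x=y^j$ with $j$ prime, where $y\in\Gamma_{reg}$ has trace $2c=2\cosh\vartheta$. By (3.2), $P_j=\sinh j\vartheta/\sinh\vartheta$ is a unit away from $\mathfrak p$.

If $j$ is odd, then $P_j\equiv j\bmod\mathfrak p$, so $P_j$ is a unit of $\mathcal R$. It is the product of
$$\frac{\sinh(j\vartheta/2)}{\sinh(\vartheta/2)}\quad\text{and}\quad\frac{\cosh(j\vartheta/2)}{\cosh(\vartheta/2)}.$$
Both are integral polynomials in $2c$, so both are units. Their quotient lies strictly between $1$ and $\coth(\vartheta/2)$. Since $c\ge1+\sqrt2$, one has $\coth(\vartheta/2)\le(1+\sqrt2)^{1/2}$. No unit of $\mathcal R$ lies in this range.

Thus $j=2$ and $P_2=2c$. As $c$ is prime to $\mathfrak p$, it is a unit $(1+\sqrt2)^i$, and $c_k=2c^2-1$.

Conversely, let $c_k=2c^2-1$ for such a unit $c$. Every $x\in\mathcal O^1$ of trace $2c_k$ is then the square of $(x+1)/(2c)\in\mathcal O^1$, as in the proof of Theorem 2. This root has trace $2c$, so it lies in $\Gamma_{reg}$ by (5.1).

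Finally, $T_1$ is the class $2+\mathfrak p^3$ with the values $a+a^{-1}$ removed, where $a=1+2u\neq\pm1$ and $u\in\mathcal R_{\mathfrak p}$. The class has volume $\frac18$. The removed set has volume
$$\tfrac12\,|2|_{\mathfrak p}^3\int_{\mathcal R_{\mathfrak p}}|u(u+1)|_{\mathfrak p}\,du=\tfrac12\cdot\tfrac1{64}\cdot\tfrac13=\tfrac1{384}.$$
Hence $\kappa=\frac4{\sqrt8}\cdot\frac{47}{384}$. Theorem 1 and its corollary give the two formulae. ∎

The theorem accounts for the first gaps $k=4,24,48,72,140$ of [2]. The values $4,24,140$ are the cases $i=1,2,3$. For the other two,
$$c_{48}^2-1=8(1+\sqrt2)^4(33+24\sqrt2),\qquad c_{72}^2-1=8(1+\sqrt2)^4(75+54\sqrt2).$$
Modulo $4\sqrt2$ the last factors are congruent to $1$ and $(1+\sqrt2)^2$, respectively. By Hensel's lemma they are squares in $\mathbb Q_2(\sqrt2)$.

## 6 Summary

Apart from finitely many cases, the gaps in the primitive length spectrum of a congruence surface have three sources.

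- Local conditions remove a fixed proportion of the candidates. They determine the constant $\kappa$.
- Class field theory can remove at most $O(l)$ further lengths.
- At most $O(l^r)$ lengths occur only for geodesics traversed twice. For the groups of Theorem 2 they produce a second main term.

The ramified places also govern single multiplicities. A trace close to $\pm2\sqrt\nu$ at these places has a small discriminant, and hence a small multiplicity. Roth's theorem limits this effect to the exponent $\frac14$, which is approached on every compact congruence surface.

The congruence property enters through (2.1). Whether non-congruence groups admit a polynomial remainder, or an exponential lower bound for every multiplicity, is not decided here.

## A Results from Number Theory

**(A1) Quaternion algebras** [18, chapters II, III]. A quadratic extension of $K$ embeds into $A$ if and only if no place of $V$ splits in it. The group $\operatorname{nr}A^\times$ consists of the elements of $K^\times$ that are positive at $\varphi_2,\dots,\varphi_n$. The group $A^1$ is dense in $\widehat A^1$ (strong approximation).

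For $v\in V_f$ the norm maps $A_v^\times$ onto $K_v^\times$, and $\mathcal O_v$ consists of all elements of integral norm. Its maximal ideal $\mathfrak P$ has index $q_v^2$. One has $\mathfrak P^i=\{x;\ v(\operatorname{nr}x)\ge i\}$ and $\operatorname{nr}(1+\mathfrak P^i)=1+\mathfrak p_v^{\lceil i/2\rceil}$ for $i\ge1$.

**(A2) Eichler's embedding formula** [18, II.3 and III.5]. Let $\mathfrak o$ be an $\mathcal R$-order in a quadratic extension $L$. Up to conjugation by $\mathcal O^\times$, at most $2^{\#V_f}h(\mathfrak o)$ embeddings $L\to A$ satisfy $L\cap\mathcal O=\mathfrak o$.

**(A3) Brauer–Siegel theorem** [19]. For fields $L$ of fixed degree, $h_L\mathrm{Reg}_L=|d_L|^{1/2+o(1)}$, and $\mathrm{Reg}_L\gg1$. For an order of conductor $\mathfrak f\subset\mathcal R$ in a quadratic extension $L/K$, the class number formula reads
$$h(\mathfrak o)\,\mathrm{Reg}(\mathfrak o)=h_L\mathrm{Reg}_L\,N\mathfrak f\prod_{v\mid\mathfrak f}\big(1-\chi(\mathfrak p_v)/q_v\big).$$

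**(A4) Schinzel's theorem** [16]. Let $\beta$ be a unit of a number field of degree $d$, not a root of unity. For $j>j_0(d)$, some prime ideal divides $\beta^j-1$ but no $\beta^i-1$ with $0<i<j$.

**(A5) Unit equation** [6, chapter 5]. In a fixed number field, a fixed non-zero number is a difference of two $S$-units in only finitely many ways.

**(A6) Roth's theorem**, in the form due to Ridout and Lang [6, section 6.2]. Let $\Sigma$ be a finite set of places of a number field $F$. For $v\in\Sigma$ let $\alpha_v$ be either $\infty$ or an element of $F_v$ algebraic over $F$. Put $H(\beta)=\prod_v\max(1,|\beta|_v)$, and read $|\beta-\infty|_v$ as $|1/\beta|_v$. Then
$$\prod_{v\in\Sigma}\min(1,|\beta-\alpha_v|_v)\gg H(\beta)^{-2-\varepsilon}$$
for all $\beta\in F^\times$ different from the $\alpha_v$.

**(A7) Prime geodesic theorem** [10]. There are finitely many $s_i\in(\frac12,1)$ such that
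$$\mathcal N_p(l)=Ei(l)+\sum_iEi(s_il)+O(e^{3l/4}l^{-1/2}).$$

## References

[1] R. Aurich, F. Steiner, *On the periodic orbits of a strongly chaotic system*, Physica D 32 (1988).

[2] R. Aurich, E. B. Bogomolny, F. Steiner, *Periodic orbits on the regular hyperbolic octagon*, Physica D 48 (1991).

[3] M. Belolipetsky, G. Cosac, C. Dória, G. Teixeira Paula, *On multiplicities in length spectra of semi-arithmetic hyperbolic surfaces*, arXiv:2507.00211.

[4] E. B. Bogomolny, B. Georgeot, M.-J. Giannoni, C. Schmit, *Arithmetical chaos*, Phys. Rep. 291 (1997).

[5] J. Bolte, *Some studies on arithmetical chaos in classical and quantum mechanics*, arXiv:chao-dyn/9305005.

[6] E. Bombieri, W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[7] A. Borel, *Commensurability classes and volumes of hyperbolic 3-manifolds*, Ann. Scuola Norm. Sup. Pisa 8 (1981).

[8] T. Chinburg, E. Friedman, *An embedding theorem for quaternion algebras*, J. London Math. Soc. 60 (1999).

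[9] Y. Hashimoto, *Correlations of multiplicities in length spectra for congruence subgroups*, arXiv:1202.2603.

[10] D. A. Hejhal, *The Selberg Trace Formula for PSL(2,ℝ)*, Lecture Notes in Math. 548 and 1001, Springer.

[11] K. Katz, M. Katz, M. Schein, U. Vishne, *Bolza quaternion order and asymptotics of systoles along congruence subgroups*, arXiv:1405.5454.

[12] A. Kontorovich, X. Zhang, *On length sets of subarithmetic hyperbolic manifolds*, arXiv:2201.10955.

[13] V. Lukianov, *A mean value theorem for closed geodesics on congruence surfaces*, arXiv:math/0502254.

[14] W. Luo, P. Sarnak, *Number variance for arithmetic hyperbolic surfaces*, Commun. Math. Phys. 161 (1994).

[15] J. Marklof, *On multiplicities in length spectra of arithmetic hyperbolic three-orbifolds*, Nonlinearity 9 (1996).

[16] A. Schinzel, *Primitive divisors of the expression $A^n-B^n$ in algebraic number fields*, J. Reine Angew. Math. 268/269 (1974).

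[17] M. M. Skriganov, *Constructions of uniform distributions in terms of geometry of numbers*, Algebra i Analiz 6 (1994).

[18] M.-F. Vignéras, *Arithmétique des algèbres de quaternions*, Lecture Notes in Math. 800, Springer, 1980.

[19] R. Brauer, *On the zeta-functions of algebraic number fields*, Amer. J. Math. 69 (1947).
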